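# A short proof of geometric ergodicity for randomized Hamiltonian Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee and Sanz-Serna proved that randomized Hamiltonian Monte Carlo converges exponentially fast in total variation. We give a short, self-contained proof for every mean duration and every refreshment angle. The hard step in earlier proofs is the minorization. We reduce it to a single estimate: a force bounded by $M$ changes the momentum by at most $MT$ in time $T$. No ergodic theorem for Markov processes is quoted. The same argument covers Andersen dynamics on the whole space.

## 1. The theorem

Write $z=(q,p)\in\mathbb R^{2D}$ and $H(z)=\Phi(q)+\frac12|p|^2$. Fix a mean duration $\lambda>0$ and an angle $\phi\in(0,\pi/2]$, and put $\nu=1/\lambda$.

Randomized Hamiltonian Monte Carlo (RHMC) is the Markov process $Z_t$ that follows the flow $\theta_t$ of
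$$\dot q=p,\qquad \dot p=-\nabla\Phi(q),$$
except at the times of a Poisson process of rate $\nu$. At each such time it receives a *kick*
$$p\mapsto p\cos\phi+\xi\sin\phi ,$$
where $\xi$ is a fresh standard Gaussian vector. Let $P_t(z,\cdot)$ be the law of $Z_t$ when $Z_0=z$.

**Assumption (A).** The potential $\Phi\in C^2(\mathbb R^D)$ is nonnegative, $e^{-\Phi}$ is integrable, and there are $\alpha,\beta>0$ such that
$$\langle q,\nabla\Phi(q)\rangle\ \ge\ \alpha\big(\Phi(q)+|q|^2\big)-\beta\qquad\text{for all }q .$$

Hypothesis 3.1 of [1] implies (A), because its condition H2 is this inequality with particular positive coefficients in front of $\Phi$ and $|q|^2$.

Let $\Pi$ be the probability measure with density proportional to $e^{-H}$. We use the same Lyapunov function as [1]:
$$V=H+c_1W,\qquad W=\langle q,p\rangle+\tfrac{\kappa}{2}|q|^2,\qquad c_1=\tfrac{\nu}{4}\sin^2\phi,\qquad \kappa=\nu(1-\cos\phi).$$
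We have $0<c_1=\kappa(1+\cos\phi)/4<\kappa$ and
$$V=\Phi(q)+\tfrac12|p+c_1q|^2+\tfrac12c_1(\kappa-c_1)|q|^2. \tag{1}$$
So $V$ is $\Phi$ plus a positive definite quadratic form. In particular $V\ge0$, and its sublevel sets are compact.

For a signed measure $\mu$, write $\|\mu\|=|\mu|(\mathbb R^{2D})$ for its total variation norm.

**Theorem.** *Assume (A). Then $\Pi$ is the unique invariant probability measure of RHMC, and there are $C,r>0$ such that for all $z\in\mathbb R^{2D}$ and $t\ge0$,*
$$\|P_t(z,\cdot)-\Pi\|\ \le\ \int(1+V)\,d\big|P_t(z,\cdot)-\Pi\big|\ \le\ C\,\big(1+V(z)\big)\,e^{-rt}. \tag{2}$$

The main theorem of [1] is the total variation bound, printed with $V(z)$ in place of $1+V(z)$.

- If $\Phi(0)>0$, then $\inf V>0$ by (1), so (2) gives exactly the printed statement.
- If $\Phi(0)=0$, as for $\Phi=|q|^2/2$, the printed statement is false: at $z=0$ and $t=0$ it reads $2\le0$.

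This is only a matter of normalization, since adding a constant to $\Phi$ changes neither the process nor $\Pi$.

## 2. Earlier proofs, and what is new

**The original proof.** Bou-Rabee and Sanz-Serna [1] prove a drift condition and solve a martingale problem. They deduce the invariance of $\Pi$ from Dynkin's formula and infinitesimal invariance. Following E and Li [2], they obtain a minorization from two kicks, by writing a transition density in terms of a local generating function $S_t$ of the flow and $\det D_{12}S_t$. They then quote Harris's theorem.

**The simplest earlier proof I know.** Cañizo, Cao, Evans and Yoldaş [3, Theorem 1.2] prove the weighted bound under the growth condition in (A), with constructive constants. They treat complete refreshment ($\phi=\pi/2$) at unit rate. Their minorization views the flow between two kicks as a perturbation of free transport. It solves a shooting problem, estimates the derivative of the flow in the initial velocity, and changes variables through the flow. Harris's theorem is again quoted. Related sensitivity and Jacobian estimates appear in [4] and, recently, in [5].

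Results in $L^2$, relative entropy or Wasserstein distance, such as [6, 7, 8], concern quantitative rates under other hypotheses.

**What is new.** The contribution is a simpler proof, chiefly of the minorization. I parametrize a two-kick trajectory by the final state of a *force-free particle that is given the same post-kick momenta*. This has three consequences.

1. The angle $\phi$ drops out. The law of a kick matters only through the positivity and continuity of its density.
2. The flights before, between and after the kicks are handled by one comparison.
3. A sup-norm estimate suffices. The endpoint map is never inverted or shown to be injective. No generating function, variational equation or Jacobian estimate is needed.

The martingale problem is also unnecessary. Invariance follows by conditioning on the kick times, and the moment bound follows by induction on the number of kicks.

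**What is borrowed.** The overall scheme of drift plus minorization is the classical one. The form of $V$ comes from [9, 1]. The use of two kicks and of nearly free motion comes from [2, 3]. Durmus, Moulines and Saksman [10] obtained small sets for discretized HMC from topological surjectivity and a Lipschitz bound; see also [11]. Section 3.4 is a condensed form of Cañizo and Mischler's proof of Harris's theorem [12], which builds on Hairer and Mattingly [13].

Beyond basic calculus and probability, the proof uses three textbook facts.

- **(F1)** The flow of a $C^1$ vector field is $C^1$ in $(t,z)$. A Hamiltonian flow preserves $H$ and Lebesgue measure.
- **(F2)** A continuous map of a closed Euclidean ball into itself has a fixed point (Brouwer).
- **(F3)** If $E\subset\mathbb R^n$ and $F:E\to\mathbb R^n$ is $\Lambda$-Lipschitz, then $\operatorname{vol}F(E)\le\Lambda^n\operatorname{vol}E$, where $\operatorname{vol}$ is outer Lebesgue measure.

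## 3. The proof

### 3.1 Invariance

Since $\Phi\ge0$ and $H$ is conserved, the momentum stays bounded along the flow, so the flow exists for all times. It preserves $\Pi$ by (F1). A kick preserves the standard Gaussian law of $p$, so it also preserves $\Pi$. Conditionally on the kick times, $Z_t$ is obtained from $Z_0$ by finitely many of these operations. Hence $\Pi P_t=\Pi$.

### 3.2 Minorization

Let $B_R$ be the closed ball of radius $R$ about the origin in $\mathbb R^{2D}$. Let $\eta$ be the uniform probability measure on $B_1$.

**Lemma 1.** *For every $R>0$ there are $T,\varepsilon>0$ such that $P_T(z,\cdot)\ge\varepsilon\eta$ for all $z\in B_R$.*

*Proof.* Choose $M\ge1$ such that $|\nabla\Phi(x)|\le M$ for $|x|\le2R+5$, and let $T=1/(2M)$. With probability $\delta=(\nu T/3)^2e^{-\nu T}$ there are exactly two kicks in $[0,T]$, at times $s_1\in[0,T/3]$ and $s_2\in[2T/3,T]$. Condition on this event and on these times. The parameter $\omega=(z,s_1,s_2)$ ranges over a compact set.

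*The ghost.* Let $v$ and $w$ be the momenta just after the two kicks. Their joint density is $g(p_1,v)\,g(p_2,w)$. Here $g(p,\cdot)$ is the density of $\mathcal N(p\cos\phi,\sin^2\!\phi\,I)$, and $p_1(\omega)$, $p_2(\omega,v)$ are the momenta just before the kicks. This joint density is positive and continuous in $(\omega,v,w)$.

Consider a *ghost* particle that starts at $z=(q,p)$, feels no force, and has its momentum reset to $v$ at time $s_1$ and to $w$ at time $s_2$. Its state at time $T$ is
$$Y=\big(q+s_1p+(s_2-s_1)v+(T-s_2)w,\ \ w\big). \tag{3}$$
Since $s_2-s_1\ge T/3$, the map $(v,w)\mapsto Y$ is an affine bijection that depends smoothly on $\omega$. Hence $Y$ has a positive density, continuous in $(\omega,y)$. Also, the true final state is $Z_T=F_\omega(Y)$, where $F_\omega(y)$ is $C^1$ in $(\omega,y)$ by (F1).

By compactness there are $c,\Lambda>0$, independent of $\omega$, such that on $B_2$ the density of $Y$ is at least $c$ and $F_\omega$ is $\Lambda$-Lipschitz.

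*The particle follows its ghost.* We claim that
$$|F_\omega(y)-y|\le1\qquad\text{for all }y=(x,w)\in B_2. \tag{4}$$
The ghost's position traces the polygon with vertices $q$, $q+s_1p$, $x-(T-s_2)w$ and $x$. Its norm is therefore at most $|q|+|p|+|x|+|w|\le2R+4$.

As long as the true position is within distance $1$ of the ghost's, the force is at most $M$. The two momenta agree at time $0$ and just after each kick, so they differ by at most $MT\le\frac12$. The two positions then differ by at most $MT^2\le\frac14$. Thus their distance never reaches $1$, and both bounds hold up to time $T$. This proves (4).

*Conclusion.* Let $a\in B_1$. By (4), the continuous map $y\mapsto a+y-F_\omega(y)$ sends $B_2$ into itself. By (F2) it has a fixed point, and there $F_\omega(y)=a$.

So every Borel set $A\subset B_1$ equals $F_\omega(E)$, where $E=B_2\cap F_\omega^{-1}(A)$. By (F3),
$$\mathbb P(Z_T\in A\mid s_1,s_2)\ \ge\ \mathbb P(Y\in E\mid s_1,s_2)\ \ge\ c\operatorname{vol}E\ \ge\ c\,\Lambda^{-2D}\operatorname{vol}A .$$
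The lemma follows with $\varepsilon=\delta\,c\,\Lambda^{-2D}\operatorname{vol}B_1$. ∎

### 3.3 Drift

**Lemma 2.** *There are $\gamma,m>0$ such that $P_tV\le e^{-\gamma t}V+(1-e^{-\gamma t})\,m$ for all $t\ge0$.*

*Proof.* Define
$$Kf(q,p)=\mathbb E f(q,\,p\cos\phi+\xi\sin\phi),\qquad Lf=\langle p,\nabla_qf\rangle-\langle\nabla\Phi,\nabla_pf\rangle+\nu(Kf-f).$$
Direct computation gives
$$LH=2c_1\big(D-|p|^2\big),\qquad LW=|p|^2-\langle q,\nabla\Phi\rangle .$$
By (1), $V$ is at most a constant times $\Phi+|q|^2+|p|^2$. So (A) gives $\gamma,m>0$ with
$$LV=c_1\big(2D-|p|^2-\langle q,\nabla\Phi\rangle\big)\le\gamma\,(m-V).$$
Equivalently, the nonnegative function $u_t=e^{-\gamma t}V+(1-e^{-\gamma t})m$ satisfies $Lu_t\le\partial_tu_t$. It follows that
$$\frac{d}{ds}\Big[e^{-\nu s}u_{t-s}(\theta_sz)\Big]\le-\nu e^{-\nu s}(Ku_{t-s})(\theta_sz).$$
Integrating over $s\in[0,t]$, we get
$$u_t(z)\ \ge\ e^{-\nu t}V(\theta_tz)+\int_0^t\nu e^{-\nu s}(Ku_{t-s})(\theta_sz)\,ds. \tag{5}$$

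Let $u^n_t(z)=\mathbb E_z[V(Z_t);\ \text{fewer than $n$ kicks in }[0,t]]$. Conditioning on the first kick shows that $u_t^{n+1}(z)$ equals the right side of (5) with $u^n$ in place of $u$. Since $u^0=0$, induction gives $u^n\le u$ for all $n$. Monotone convergence gives $P_tV\le u_t$. ∎

### 3.4 Proof of the theorem

Choose $R$ with $\{V\le8m\}\subset B_R$, and take $T$ and $\varepsilon$ from Lemma 1. Necessarily $\varepsilon\le1$. For every $z$,
$$\|P_T(z,\cdot)-\varepsilon\eta\|\ \le\ 1-\varepsilon+\frac{\varepsilon V(z)}{4m}. \tag{6}$$
Indeed, on $B_R$ the left side equals $1-\varepsilon$. Off $B_R$ it is at most $1+\varepsilon$, and there $V>8m$.

For a signed measure $\mu$ put
$$\|\mu\|_V=\frac1{2m}\int V\,d|\mu|,\qquad N(\mu)=\max\{\|\mu\|,\|\mu\|_V\}.$$
Suppose that $\mu$ has total mass zero and $N(\mu)<\infty$. Then $\mu P_T=\int\big(P_T(z,\cdot)-\varepsilon\eta\big)\,\mu(dz)$. So (6) and Lemma 2 give, respectively,
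$$\|\mu P_T\|\le(1-\varepsilon)\|\mu\|+\tfrac\varepsilon2\|\mu\|_V\le\big(1-\tfrac\varepsilon2\big)N(\mu),$$
$$\|\mu P_t\|_V\le e^{-\gamma t}\|\mu\|_V+\tfrac12(1-e^{-\gamma t})\|\mu\|\le\tfrac12(1+e^{-\gamma t})N(\mu).$$
Thus $P_T$ contracts $N$ by a fixed factor $\rho\in(0,1)$. Since $\|\mu P_t\|\le\|\mu\|$, no $P_t$ increases $N$. Therefore
$$N(\mu P_t)\le\rho^{\lfloor t/T\rfloor}N(\mu)\qquad\text{for all }t\ge0. \tag{7}$$

Let $\pi$ be any invariant probability measure. By invariance and Lemma 2, for all $k,t>0$,
$$\int\min(k,V)\,d\pi\le\int\min\big(k,\ m+e^{-\gamma t}V\big)\,d\pi .$$
Letting $t\to\infty$ and then $k\to\infty$ gives $\int V\,d\pi\le m$. So (7) applies to $\mu=\delta_z-\pi$, and
$$N\big(P_t(z,\cdot)-\pi\big)\le\rho^{\lfloor t/T\rfloor}\Big(2+\frac{V(z)}{2m}\Big).$$
Every invariant probability measure is thus the limit of $P_t(z,\cdot)$, so there is at most one. By §3.1 it is $\Pi$. Finally, $\int(1+V)\,d|\mu|\le(1+2m)N(\mu)$, which gives (2) with $r=T^{-1}\log(1/\rho)$. ∎

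## 4. Two complements

Neither is needed for the theorem.

### 4.1 Explicit constants, without Brouwer's theorem

A few more lines make Lemma 1 constructive. Let $M$ also bound $\|\nabla^2\Phi(x)\|$ for $|x|\le2R+5$, and take $T=1/(10M)$. The proof of (4) is unchanged.

For $y,y'\in B_2$, let $S$ be the largest distance during $[0,T]$ between the two corresponding true positions. The two ghosts stay within $2|y-y'|$ of each other, as one checks at the vertices of their polygons. The two forces differ by at most $MS$. So the deviations of the two particles from their ghosts differ by at most $MTS=S/10$ in momentum, and by at most $MT^2S\le S/100$ in position.

Hence $S\le2|y-y'|+S/100$, so $S\le3|y-y'|$, and $F_\omega-\mathrm{id}$ is $\frac12$-Lipschitz on $B_2$. Banach's fixed point theorem now replaces (F2), and we may take $\Lambda=2$.

For $Y\in B_2$, the momenta $p_1,v,p_2,w$ all have norm at most $b=1+3(2R+4)/T$. The density of $Y$ is $(s_2-s_1)^{-D}g(p_1,v)g(p_2,w)$, so we may take
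$$c=(2\pi)^{-D}\exp\big(-4b^2/\sin^2\phi\big).$$

### 4.2 Andersen dynamics on the whole space

Split the $D$ coordinates into $\ell$ blocks, thought of as particles. Give each block an independent Poisson clock of rate $\nu$, and let a kick act only on the block whose clock rings. For $\phi=\pi/2$ this is Andersen dynamics.

E and Li [2] treated this process on a torus. Bou-Rabee and Eberle [14] obtained Wasserstein bounds on the torus and for strongly convex potentials. The introduction of [1] states, without details, that its proof can be modified to cover unbounded space. Our proof extends directly.

**Corollary.** *Under (A), the theorem holds for this process, with the same $V$.*

*Proof.* Sections 3.1 and 3.4 are unchanged.

In Lemma 2 the jump part of $L$ becomes $\nu\sum_i(K_i-I)$, where $K_i$ kicks block $i$. Since $|p|^2$ and $\langle q,p\rangle$ are sums over blocks, $LH$ and $LW$ are unchanged. The first-kick argument applies with total rate $\ell\nu$ and kernel $\ell^{-1}\sum_iK_i$.

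In Lemma 1, condition on each block being kicked exactly twice in $[0,T]$, once in $[0,T/3]$ and once in $[2T/3,T]$. Require also that within each of these intervals the blocks are kicked in the order $1,\dots,\ell$. This event has positive probability. Allowing ties, the parameter $\omega$, which now lists $z$ and all the kick times, ranges over a compact set.

Let $v$ and $w$ collect the blocks' momenta just after their first and second kicks. Their joint density is a product of $2\ell$ positive continuous Gaussian factors. Formula (3) holds block by block, so $F_\omega$, $c$ and $\Lambda$ are obtained as before.

Block $i$ of the ghost's position has norm at most $|q^i|+|p^i|+|x^i|+|w^i|$, so the whole position again has norm at most $2R+4$. At time $t$, block $i$ of the difference of momenta is bounded by $\int_0^t|\nabla_i\Phi|\,ds$, taken along the true path. By Minkowski's inequality, the whole difference is at most $\int_0^t|\nabla\Phi|\,ds$. This is at most $MT$ as long as the two positions are within distance $1$. So (4) holds, and the rest of Lemma 1 is unchanged. ∎
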